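\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\title{Homotopy classification of elliptic systems of fixed order}
\author{Claude}
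\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gelfand asked for the classification of elliptic systems of differential equations up to deformations that preserve ellipticity, order and size. We solve this problem for real first order systems in three variables. If the number of equations is divisible by four, there are exactly four classes, each represented by a sum of Moisil--Teodorescu systems up to a linear change of the equations and the unknowns. The proof uses the theta divisor of a real plane curve without real points. We also solve the problem up to addition of copies of one standard system, for every order and every number of variables.
\end{abstract}

\section{Introduction}

Let $\bK$ be $\bR$ or $\bC$, and let $k\ge2$ and $m,n\ge1$ be integers. The principal part of a system of $n$ linear differential equations of order $m$ with constant coefficients, for $n$ functions of $k$ real variables, is described by its \emph{symbol}
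\begin{align}
 A(\xi)=\sum_{|\alpha|=m}A_\alpha\,\xi^\alpha,
 \qquad A_\alpha\in M_n(\bK).
\end{align}
The symbol is \emph{elliptic} if $\det A(\xi)\neq0$ for every non-zero $\xi\in\bR^k$. Elliptic symbols form an open semialgebraic subset $\Ell_\bK(k,m,n)$ of a finite-dimensional vector space. Two of them are \emph{homotopic} if they lie in the same connected component. The space $\Ell_\bR(k,1,n)$ is also known as the space of nonsingular bilinear maps $\bR^k\times\bR^n\to\bR^n$.

The problem of classifying elliptic systems up to homotopy goes back to Gelfand \cite{Gelfand}. The case of two variables was treated by Bojarski \cite{Bojarski} and Frolov \cite{Frolov}, among others. In three or more variables, the classifications known to us concern systems of small size or of special shape, notably systems of four real first order equations, which were studied by V.~I.~Shevchenko and by Uss \cite{Uss}. The pairs $(k,n)$ for which $\Ell_\bR(k,1,n)$ is non-empty are determined in \cite{ALP}.

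The index theorem of Atiyah and Singer \cite{AS} avoids the classification by admitting pseudodifferential operators, whose symbols need not be polynomials. The parity $A(-\xi)=(-1)^mA(\xi)$ can be retained in that setting, and leads to the $K$-theory of real projective spaces \cite{Gilkey,SS}. Polynomial approximation turns a homotopy of continuous symbols of this parity into a homotopy of differential operators, but it raises the order. It therefore does not determine the components of $\Ell_\bK(k,m,n)$.

The basic example in three variables is the \emph{Moisil--Teodorescu symbol} $Q\in\Ell_\bR(3,1,4)$. Here $Q(\xi)$ is left multiplication by $\xi_1\mathbf{i}+\xi_2\mathbf{j}+\xi_3\mathbf{k}$ on the quaternions. Our first theorem says that it accounts for all real first order systems in three variables, whatever their size. We write $\rho$ for the reflection $\operatorname{diag}(-1,1,\dots,1)$, and call $\{\det A=0\}\subset\bP^2$ the \emph{characteristic curve} of $A$.

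\begin{theorem}\label{th:three}
\leavevmode
\begin{enumerate}
\item The space $\Ell_\bR(3,1,n)$ is empty unless $n$ is divisible by $4$.
\item For every $l\ge1$, the space $\Ell_\bR(3,1,4l)$ has exactly four connected components. They are represented by
\begin{align}
 \rho^a\,Q^{\oplus l}\rho^b,\qquad a,b\in\{0,1\}.
\end{align}
\item Let $C$ be a smooth real plane curve of degree $4l$ without real points. In each of the four components, the symbols with characteristic curve $C$ form a non-empty connected set.
\end{enumerate}
\end{theorem}

The first statement is classical, and we claim no novelty for the second when $l=1$. The proof identifies symbols, up to change of bases, with pairs $(C,L)$ of a plane curve and a line bundle outside the theta divisor. This correspondence goes back to Dixon \cite{Dixon}; see \cite{Vinnikov1,Beauville}. Its real form was used by Vinnikov \cite{Vinnikov2} to describe self-adjoint determinantal representations. The curves without real points are easy to deform into each other, since positive forms make up a convex cone. The difficulty is that the theta divisor has codimension one in the real Jacobian, and might cut it into many pieces. We show that its smooth real locus is connected and one-sided, so that it does not separate at all.

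Our second theorem applies to all $k$ and $m$. Fix a real square matrix $c(\xi)$ of linear forms such that $c(\xi)^Tc(\xi)=|\xi|^2$. For instance, one can take the sum of exterior and interior multiplication by $\xi$ on $\Lambda\bR^k$. The \emph{standard symbol} of order $m$ is
\begin{align}
 D(\xi)=
 \begin{cases}
  |\xi|^m & m\text{ even},\\
  |\xi|^{m-1}c(\xi) & m\text{ odd}.
 \end{cases}
\end{align}
Its size is denoted by $N$, so that $N=1$ for even $m$.

\begin{theorem}\label{th:stable}
Let $B\in\Ell_\bK(k,m,n)$. Form the direct system of the spaces $\Ell_\bK(k,m,n+rN)$, $r\ge0$, under the maps $A\mapsto A\oplus D$.
\begin{enumerate}
\item For every $j\ge0$, the maps $A\mapsto(B\oplus D^{\oplus r})^{-1}A$ induce a bijection
\begin{align}\label{eq:stable}
 \varinjlim_r\,\pi_j\bigl(\Ell_\bK(k,m,n+rN)\bigr)
 \xrightarrow{\ \sim\ }
 \pi_j\bigl(\Map(\bR\bP^{k-1},\GL_\infty(\bK))\bigr).
\end{align}
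\item For $j=0$ and $\bK=\bR$, the right hand side is $\bZ\oplus(\bZ/2)^2$ if $4\mid k$, and $(\bZ/2)^2$ otherwise. For $j=0$ and $\bK=\bC$, it is $\bZ$ if $k$ is even, and trivial if $k$ is odd.
\end{enumerate}
\end{theorem}

Thus two systems of order $m$ with the same topological invariants become homotopic \emph{through systems of order $m$} once enough copies of $D$ are added. The proof is a homogeneous variant of the linearization trick of Higman \cite{Higman} and of Atiyah and Bott \cite{AB}.

These results do not settle Gelfand's problem in full. Without stabilization, we classify neither the systems in four or more variables, nor the complex or higher order systems in three variables.

The sections are arranged as follows. Section~\ref{sc:signs} defines two invariants of real first order symbols. Section~\ref{sc:moduli} compares the space of matrices of linear forms with the relative Picard scheme of plane curves. Real theta divisors are studied in Section~\ref{sc:theta}, and Theorem~\ref{th:three} is deduced in Section~\ref{sc:three}. Section~\ref{sc:stable} contains the proof of Theorem~\ref{th:stable}, together with examples showing that Theorem~\ref{th:three} has no direct analogue in four variables.

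\section{Signs of a first order symbol}\label{sc:signs}

Let $A(\xi)=\sum_i A_i\xi_i$ be an element of $\Ell_\bR(k,1,n)$. The matrix $A_1^{-1}A_2$ has no real eigenvalue, because $A_2-\lambda A_1$ is invertible for every $\lambda\in\bR$. Consider the endomorphism $J_A$ of $\bC^n$ which is $\sqrt{-1}$ on the generalized eigenspaces of $A_1^{-1}A_2$ with eigenvalues in the upper half plane, and $-\sqrt{-1}$ on the others. It commutes with complex conjugation, so it is a complex structure on $\bR^n$. It depends continuously on $A$. In particular, $n$ is even.

\begin{definition}
The \emph{signs} $\epsilon_1(A),\epsilon_2(A)\in\{\pm1\}$ of $A$ are as follows.
\begin{itemize}
\item $\epsilon_1(A)$ is the sign of $\det A(\xi)$ on the connected set $\bR^k\setminus\{0\}$.
\item $\epsilon_2(A)=1$ if and only if $J_A$ induces the standard orientation of $\bR^n$.
\end{itemize}
\end{definition}

Both signs are locally constant and multiplicative under direct sums. The group $G=\GL_n(\bR)\times\GL_n(\bR)$ acts on $\Ell_\bR(k,1,n)$ by $A\mapsto uAv^{-1}$.

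\begin{lemma}\label{lm:signs}
Let $Y$ be a non-empty $G$-stable submanifold of $\Ell_\bR(k,1,n)$. Then $(\epsilon_1,\epsilon_2)$ takes all four values on $Y$. Suppose moreover that there is a continuous open surjection from $Y$ to a connected space whose fibers are the $G$-orbits. Then $Y$ has exactly four components, distinguished by the signs.
\end{lemma}

\begin{proof}
Since $J_{uAv^{-1}}=vJ_Av^{-1}$, one has
\begin{align}\label{eq:signs}
\begin{split}
 \epsilon_1(uAv^{-1})&=\sgn(\det u\cdot\det v)\,\epsilon_1(A),\\
 \epsilon_2(uAv^{-1})&=\sgn(\det v)\,\epsilon_2(A).
\end{split}
\end{align}
This gives the first assertion. Under the additional hypothesis, a partition of $Y$ into two non-empty $G$-stable open sets would descend to a partition of the target into two non-empty open sets. Hence $G$ permutes the components of $Y$ transitively. As $G$ has four components, $Y$ has at most four.
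\end{proof}

\section{Moduli of matrices of linear forms}\label{sc:moduli}

Fix $n\ge2$ and put $g=(n-1)(n-2)/2$. An $n\times n$ matrix $A$ of linear forms in three variables with $\det A\ne0$ defines a sheaf $L_A$ by the exact sequence
\begin{align}\label{eq:resolution}
 0\to\cO_{\bP^2}(-2)^{\oplus n}\xrightarrow{A}
 \cO_{\bP^2}(-1)^{\oplus n}\to L_A\to0.
\end{align}

\begin{theorem}[{\cite[Proposition 3.1]{Beauville}}]\label{th:det}
Let $C$ be a smooth plane curve of degree $n$ over $\bK$. If $A$ has coefficients in $\bK$ and $\det A$ is an equation of $C$, then $L_A$ is a line bundle of degree $g-1$ on $C$ with $H^0(L_A)=0$. Every line bundle on $C$ with these two properties arises in this way.
\end{theorem}

When $\bK=\bR$, a line bundle on $C$ always means a line bundle on the $\bR$-scheme $C$.

\begin{lemma}\label{lm:orbits}
The sheaf $L_A$ determines $A$ up to the action of $\GL_n(\bK)\times\GL_n(\bK)$.
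\end{lemma}

\begin{proof}
Twist \eqref{eq:resolution} by $\cO(1)$ and by $\cO(2)$. One finds that $H^1(L_A(1))$ and $H^1(L_A(2))$ vanish, that $H^0(L_A(1))=\bK^n$, and that the sequence
\begin{align}\label{eq:mult}
 0\to\bK^n\xrightarrow{A}H^0(L_A(1))\otimes H^0(\cO_{\bP^2}(1))
 \xrightarrow{\mu}H^0(L_A(2))\to0
\end{align}
is exact, where $\mu$ is multiplication. Thus $A$ is the inclusion of $\ker\mu$, written in bases of $\ker\mu$ and $H^0(L_A(1))$.
\end{proof}

We use the following smooth schemes over $\bR$:
\begin{itemize}
\item $\cP$ is the scheme of smooth plane curves of degree $n$.
\item $\cJ\to\cP$ is the relative Picard scheme of degree $g-1$ of the universal curve. It is smooth over $\cP$.
\item $\cM$ is the scheme of $n\times n$ matrices of linear forms whose determinant defines a smooth curve of degree $n$.
\end{itemize}
The scheme $\cM$ is open in an affine space, and it is non-empty by Theorem~\ref{th:det} over $\bC$. A matrix in $\cM$ has corank one along its characteristic curve, so the cokernel of the universal matrix is locally isomorphic to $\cO/(\det A)$. It is therefore a line bundle on the family of characteristic curves, and defines a morphism
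\begin{align}
 \Psi\colon\cM\to\cJ,\qquad A\mapsto(\{\det A=0\},L_A).
\end{align}

\begin{proposition}\label{pr:smooth}
The morphism $\Psi$ is smooth.
\end{proposition}

\begin{proof}
We check the infinitesimal lifting criterion over $\bC$. Let $R'\to R$ be a surjection of Artinian local $\bC$-algebras with residue field $\bC$. Take $A\in\cM(R)$ and a lift of $\Psi(A)$ to $\cJ(R')$. A smooth curve over $R'$ has a section. Hence the lift is represented by a smooth plane curve $C'$ over $R'$ and a line bundle $L'$ on $C'$ whose reduction to $R$ is $L_A$.

The sheaf $L'$ is flat over $R'$, and the first cohomology of $L'(1)$ and $L'(2)$ vanishes on the closed fiber. So $H^0(L'(1))$ and $H^0(L'(2))$ are free $R'$-modules whose formation commutes with base change. By Nakayama's lemma, the multiplication map
\begin{align}
 \mu'\colon H^0(L'(1))\otimes_\bC H^0(\cO_{\bP^2}(1))\to H^0(L'(2))
\end{align}
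is surjective. Its kernel is then free of rank $n$ and commutes with base change.

The sequences \eqref{eq:resolution} and \eqref{eq:mult} are exact over $R$, so $A$ provides bases of $H^0(L'(1))\otimes R$ and $(\ker\mu')\otimes R$. Lift them to $R'$. The inclusion of $\ker\mu'$ becomes a matrix $A'$ lifting $A$, and we obtain a map $\coker A'\to L'$ which is an isomorphism on the closed fiber. It is an isomorphism because $L'$ is flat. Comparing Fitting ideals shows that $\det A'$ defines $C'$. Hence $A'\in\cM(R')$ and $\Psi(A')=(C',L')$.
\end{proof}

\section{Theta divisors of curves without real points}\label{sc:theta}

In this section, $C$ is a smooth projective geometrically connected curve over $\bR$ with $C(\bR)=\emptyset$. We assume that its genus $g\ge3$ is odd and that $C_\bC$ is not hyperelliptic. Let
\begin{align}
 T\subset\Pic^{g-1}_{C/\bR}(\bR)
\end{align}
be the set of classes of line bundles on $C$ of degree $g-1$, with the Euclidean topology. Our aim is the following.

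\begin{proposition}\label{pr:theta}
The set $U_C=\{L\in T\mid H^0(L)=0\}$ is non-empty and connected.
\end{proposition}

\subsection{The real Jacobian}

The next lemma is standard; see \cite{GH} for the topology of real Jacobians.

\begin{lemma}\label{lm:torus}
The set $T$ is a connected component of $\Pic^{g-1}_{C/\bR}(\bR)$, and is diffeomorphic to a torus of dimension $g$.
\end{lemma}

\begin{proof}
The closed points of $C$ are the conjugate pairs $p+\bar p$ with $p\in C(\bC)$. Hence the group $\Pic^0(C)$ of line bundles of degree zero is generated by the classes $(p+\bar p)-(p_0+\bar p_0)$ for a fixed $p_0$. It is path connected, since $C(\bC)$ is. The exact sequence
\begin{align}\label{eq:Brauer}
 0\to\Pic(C)\to\Pic_{C/\bR}(\bR)\to\operatorname{Br}(\bR)=\bZ/2
\end{align}
of \cite[Section 8.1, Proposition 4]{BLR} shows that $\Pic^0(C)$ has index at most two in the compact abelian Lie group $\Pic^0_{C/\bR}(\bR)$. The identity component of this group is a torus of dimension $g$. Being divisible, it is contained in $\Pic^0(C)$, and hence equal to it. Finally, $T$ is non-empty because $g-1$ is even, so it is a coset of $\Pic^0(C)$.
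\end{proof}

\subsection{The smooth locus of the theta divisor}

Let $W^j\subset\Pic^{g-1}_{C/\bR}$ be the locus where $h^0\ge j+1$, so that $W^0$ is the theta divisor. Let
\begin{align}
 \alpha\colon C^{(g-1)}\to W^0
\end{align}
be the Abel--Jacobi morphism from the symmetric power. We need two facts from \cite[Chapter IV]{ACGH}.
\begin{itemize}
\item The geometric fibers of $\alpha$ over $W^j\setminus W^{j+1}$ are projective spaces of dimension $j$. The morphism $\alpha$ is an isomorphism over $W^0\setminus W^1$, which is therefore smooth of dimension $g-1$.
\item Since $C_\bC$ is not hyperelliptic, the theorems of Martens and Clifford give
\begin{align}\label{eq:Martens}
 \dim W^j\le g-2-2j\qquad(j\ge1),
\end{align}
where a negative bound means that $W^j$ is empty.
\end{itemize}

We will repeatedly use general position in the following form. In a semialgebraic manifold, a path with endpoints outside a closed semialgebraic subset of codimension at least two can be moved off that subset, keeping its endpoints fixed.

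Put $T^\circ=T\setminus W^1(\bR)$ and $H=T^\circ\cap W^0(\bR)$. By Lemma~\ref{lm:torus} and \eqref{eq:Martens}, the manifold $T^\circ$ is connected and orientable. The subset $H$ is a smooth hypersurface which is closed in $T^\circ$.

\begin{lemma}\label{lm:H}
The manifold $H$ is non-empty, connected and non-orientable.
\end{lemma}

\begin{proof}
Write $g-1=2d$, so that $d\ge1$. The real locus $\Sigma=C^{(g-1)}(\bR)$ is a manifold of dimension $2d$. Its points are the divisors
\begin{align}
 (p_1+\bar p_1)+\dots+(p_d+\bar p_d),\qquad p_i\in C(\bC).
\end{align}
It is thus a continuous image of $C(\bC)^d$, and is non-empty and connected.

Complex conjugation is an orientation-reversing involution of the connected surface $C(\bC)$ without fixed points. The quotient surface is therefore non-orientable. Choose in it an open M\"obius band and $d-1$ open discs, all pairwise disjoint. Their product maps continuously and injectively to $\Sigma$. By invariance of domain this map is an open embedding, so $\Sigma$ is non-orientable.

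By \eqref{eq:Martens}, one has
\begin{align}
 \dim\alpha^{-1}(W^1)\le\max_{j\ge1}\,\bigl((g-2-2j)+j\bigr)=g-3.
\end{align}
Hence the real points of $\alpha^{-1}(W^1)$ have codimension at least two in $\Sigma$. Their complement $\Sigma^\circ$ is connected, and it still contains an orientation-reversing loop.

It remains to identify $\Sigma^\circ$ with $H$. A real divisor defines a line bundle on $C$, so $\alpha(\Sigma^\circ)\subset H$. Since $\alpha$ is an isomorphism of $\bR$-schemes over $W^0\setminus W^1$, it restricts to a diffeomorphism $\Sigma^\circ\to H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:theta}]
One has $U_C=T^\circ\setminus H$, which is non-empty for dimension reasons. Since $T^\circ$ is orientable and $H$ is not, the normal line bundle of $H$ is non-trivial. The complement of the zero section in a non-trivial real line bundle over a connected manifold is connected. So if $V$ is an open tubular neighborhood of $H$ in $T^\circ$, then $V\setminus H$ is connected.

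A component of $U_C$ disjoint from $V$ would be a proper open and closed subset of $T^\circ$, which is impossible. Every component of $U_C$ therefore meets the connected subset $V\setminus H$, and Proposition~\ref{pr:theta} follows.
\end{proof}

\section{From curves to elliptic systems}\label{sc:three}

Let $P\subset\cP(\bR)$ be the open set of smooth curves without real points.

\begin{lemma}\label{lm:P}
If $n\ge4$ is even, then $P$ is non-empty and connected.
\end{lemma}

\begin{proof}
The positive definite ternary forms of degree $n$ make up a non-empty open convex cone. The set $P$ is the image of the part of this cone where the complex curve is smooth. If the curve of a positive form is singular at $p$, then $p\ne\bar p$ and the curve is also singular at $\bar p$. Two distinct double points impose six independent linear conditions on ternary forms of degree at least three. As $p$ depends on four real parameters, the singular forms have codimension at least two in the cone, and do not disconnect it.
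\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Put $E=\Ell_\bR(3,1,n)$. We saw in Section~\ref{sc:signs} that $E$ is empty for odd $n$, so let $n$ be even. Since $\cM$ is a non-empty Zariski open subset of an affine space, the set $E^\circ=E\cap\cM(\bR)$ is open and dense in $E$. It is the inverse image of $P$ in $\cM(\bR)$.

If $A\in E^\circ$, then $L_A$ is a line bundle of degree $g-1=n(n-3)/2$ on a curve all of whose closed points have degree two. This forces $4\mid n$, and proves the first statement.

Now let $n=4l$. Then $g\ge3$ is odd. A curve $C\in P$ is not hyperelliptic, because its canonical bundle $\cO_C(n-3)$ is very ample. Hence Section~\ref{sc:theta} applies to every $C\in P$.

By Proposition~\ref{pr:smooth}, the map $\Psi\colon E^\circ\to\cJ(\bR)$ is a submersion. Its image $U$ is open in $\cJ(\bR)$. By Lemma~\ref{lm:orbits} and the injectivity in \eqref{eq:Brauer}, the fibers of $E^\circ\to U$ are the $G$-orbits.

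The projection $U\to P$ is open, since $\cJ\to\cP$ is smooth. By Theorem~\ref{th:det}, its fiber over $C$ is $U_C$, which is non-empty and connected by Proposition~\ref{pr:theta}. An open surjection with connected fibers onto a connected space has connected source. So Lemma~\ref{lm:P} shows that $U$ is connected.

Lemma~\ref{lm:signs} now implies that $E^\circ$ has four components, distinguished by the signs. Every component of $E$ meets $E^\circ$, and the signs are locally constant on $E$. Hence the same holds for $E$. The four symbols $\rho^aQ^{\oplus l}\rho^b$ have distinct pairs of signs by \eqref{eq:signs}. This proves the second statement.

Finally, fix $C\in P$. The symbols with characteristic curve $C$ form a $G$-stable submanifold of $E^\circ$, and $\Psi$ restricts to a surjective submersion from it to $U_C$. The third statement follows from Proposition~\ref{pr:theta} and Lemma~\ref{lm:signs}.
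\end{proof}

\section{Stable classification}\label{sc:stable}

We return to arbitrary $\bK$, $k$ and $m$. Let $V_n$ be the Banach space of continuous maps
\begin{align}
 a\colon S^{k-1}\to M_n(\bK),\qquad a(-\xi)=(-1)^ma(\xi).
\end{align}
Let $\cC_n\subset V_n$ be the open set of maps with invertible values. Restriction to the unit sphere embeds $\Ell_\bK(k,m,n)$ in $\cC_n$.

\subsection{Realizations}

\begin{definition}
\leavevmode
\begin{itemize}
\item A \emph{triangular symbol} is a block upper triangular matrix of forms of degree $m$, all of whose diagonal blocks are equal to $D$.
\item An element $p\in V_n$ is \emph{realizable} if $p=YU^{-1}Z$ on $S^{k-1}$, where $U$ is a triangular symbol and $Y$ and $Z$ are rectangular matrices of forms of degree $m$.
\end{itemize}
\end{definition}

A triangular symbol is elliptic. Scaling its off-diagonal blocks to zero deforms it through elliptic symbols of order $m$ to a sum of copies of $D$.

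\begin{lemma}\label{lm:dense}
The realizable elements form a dense linear subspace of $V_n$.
\end{lemma}

\begin{proof}
They are closed under scalar multiplication, and the identity
\begin{align}\label{eq:sum}
 Y_1U_1^{-1}Z_1+Y_2U_2^{-1}Z_2=
 \begin{pmatrix}Y_1&Y_2\end{pmatrix}
 (U_1\oplus U_2)^{-1}
 \begin{pmatrix}Z_1\\Z_2\end{pmatrix}
\end{align}
shows that they are closed under addition.

Let $r\ge1$, and let $F_0,\dots,F_r$ be matrices of forms of degree $m$. Here $F_0$ has size $n\times N$, $F_r$ has size $N\times n$, and the others have size $N\times N$. Consider the triangular symbol with $r$ diagonal blocks, with $-F_1,\dots,-F_{r-1}$ just above the diagonal, and with zeros elsewhere. The upper right block of its inverse is $D^{-1}F_1D^{-1}\cdots F_{r-1}D^{-1}$. Hence
\begin{align}
 F_0D^{-1}F_1D^{-1}\cdots F_{r-1}D^{-1}F_r
\end{align}
is realizable. Take each $F_i$ to be a matrix unit multiplied by a form $h_i$ of degree $m$. We find that every $n\times n$ matrix unit multiplied by
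\begin{align}\label{eq:product}
 h_0\,d_1\,h_1\,d_2\cdots d_r\,h_r
\end{align}
is realizable, where $d_1,\dots,d_r$ are arbitrary entries of $D^{-1}$.

If $m$ is even, then $D^{-1}=1$ on the sphere. Taking each $h_i$ of the form $|\xi|^{m-2}\xi_a\xi_b$, we obtain all monomials of degree $2r+2$. If $m$ is odd, then $D^{-1}=c^T$ on the sphere. The entries of $c^T$ span the space of linear forms, because $\xi\mapsto c(\xi)$ is injective. Taking each $h_i$ of the form $|\xi|^{m-1}\xi_a$, we see that the products \eqref{eq:product} span all forms of degree $2r+1$.

Since $|\xi|^2=1$ on the sphere, every polynomial element of $V_n$ is realizable. These elements are dense by the Weierstrass approximation theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stable}}

\begin{proposition}\label{pr:compress}
Let $\Delta$ be a closed ball of dimension $j\ge0$, and let
\begin{align}
 a\colon(\Delta,\partial\Delta)\to(\cC_n,\Ell_\bK(k,m,n)),\qquad s\mapsto a_s,
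\end{align}
be a map of pairs. For some $r$, the map $a\oplus D^{\oplus r}$ is homotopic, through maps of pairs to $(\cC_{n+rN},\Ell_\bK(k,m,n+rN))$, to a map with image in $\Ell_\bK(k,m,n+rN)$.
\end{proposition}

\begin{proof}
Extend $a|_{\partial\Delta}$ to a continuous family $(X_s)_{s\in\Delta}$ of matrices of forms of degree $m$, not necessarily elliptic. Then $X_s-a_s$ vanishes on $\partial\Delta$. Fix $\varepsilon>0$. By Lemma~\ref{lm:dense} and compactness, there are a partition of unity $\lambda_0,\dots,\lambda_q$ on $\Delta$ and realizable elements $p_i=Y_iU_i^{-1}Z_i$, $1\le i\le q$, such that
\begin{itemize}
\item $\lambda_1,\dots,\lambda_q$ vanish on $\partial\Delta$,
\item $\|X_s-a_s\|<\varepsilon$ on the support of $\lambda_0$, and
\item $\|X_s-a_s-p_i\|<\varepsilon$ on the support of $\lambda_i$ for $i\ge1$.
\end{itemize}
Put
\begin{align}
 a'_s=X_s-\sum_{i=1}^q\lambda_i(s)\,p_i.
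\end{align}
Then $\|a'_s-a_s\|<\varepsilon$, and $a'=a$ on $\partial\Delta$. For small $\varepsilon$, the linear homotopy from $a$ to $a'$ stays in $\cC_n$.

Let $U=U_1\oplus\dots\oplus U_q$, and let $r$ be the number of diagonal blocks $D$ in $U$. Let $Y_s$ be the block row with entries $\lambda_i(s)Y_i$, and $Z$ the block column with entries $Z_i$. As in \eqref{eq:sum}, one has $a'_s=X_s-Y_sU^{-1}Z$. For $t\in[0,1]$, set
\begin{align}
 b_{s,t}=
 \begin{pmatrix}
  a'_s+t^2\,Y_sU^{-1}Z & t\,Y_s\\
  t\,Z & U
 \end{pmatrix}
 \in V_{n+rN}.
\end{align}
The Schur complement of $U$ in $b_{s,t}$ is $a'_s$. Hence $\det b_{s,t}=\det U\cdot\det a'_s$, and $b_{s,t}\in\cC_{n+rN}$.

If $s\in\partial\Delta$, then $Y_s=0$ and $a'_s=a_s$, so all entries of $b_{s,t}$ are forms of degree $m$. Thus $b$ is a homotopy of maps of pairs. It starts at $a'\oplus U$, which is homotopic to $a\oplus D^{\oplus r}$ as a map of pairs. It ends at
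\begin{align}
 b_{s,1}=\begin{pmatrix}X_s&Y_s\\Z&U\end{pmatrix},
\end{align}
whose entries are forms of degree $m$ for every $s\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
Apply Proposition~\ref{pr:compress} to each of the sizes $n+rN$. The case $j=0$ shows that, in the direct limit over $r$, every component of $\cC_{n+rN}$ contains an elliptic symbol of order $m$. The cases $j\ge1$ show that the relative homotopy sets of the pairs $(\cC_{n+rN},\Ell_\bK(k,m,n+rN))$ become trivial in the limit, for every base point. The inclusions therefore induce bijections
\begin{align}
 \varinjlim_r\,\pi_j\bigl(\Ell_\bK(k,m,n+rN)\bigr)
 \xrightarrow{\ \sim\ }\varinjlim_r\,\pi_j(\cC_{n+rN}).
\end{align}
For $a\in\cC_{n+rN}$, the function $(B\oplus D^{\oplus r})^{-1}a$ is even. This gives a homeomorphism
\begin{align}
 \cC_{n+rN}\cong\Map(\bR\bP^{k-1},\GL_{n+rN}(\bK)),
\end{align}
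under which adding $D$ corresponds to adding an identity block. We obtain \eqref{eq:stable}.

For $j=0$, the right hand side of \eqref{eq:stable} is the unreduced group $KO^{-1}(\bR\bP^{k-1})$ if $\bK=\bR$, and $K^{-1}(\bR\bP^{k-1})$ if $\bK=\bC$. By \cite[Theorem 1]{Fujii}, the reduced group $\widetilde{KO}{}^{-1}(\bR\bP^{k-1})$ is $\bZ\oplus\bZ/2$ if $4\mid k$, and $\bZ/2$ otherwise. The unreduced group has the further summand $KO^{-1}(\mathrm{pt})=\bZ/2$. The complex group is $\bZ$ for even $k$ and zero for odd $k$ \cite[Section 2.7]{Atiyah}. This gives the second statement.
\end{proof}

\begin{corollary}
Assume that $4\nmid k$, and let $A,B\in\Ell_\bR(k,1,n)$. Then $A\oplus D^{\oplus r}$ and $B\oplus D^{\oplus r}$ are homotopic for some $r$ if and only if $A$ and $B$ have the same signs.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:stable}, there are four stable classes. Since the signs are locally constant and multiplicative, the pair $(\epsilon_i(\,\cdot\,)\,\epsilon_i(D)^r)_{i=1,2}$ on $\Ell_\bR(k,1,n+rN)$ depends only on the stable class. It takes all four values by Lemma~\ref{lm:signs}, so it separates the classes.
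\end{proof}

\subsection{Systems in four variables}

Call a real first order symbol $A$ a \emph{Clifford symbol} if $A^TA=|\xi|^2$. By Theorem~\ref{th:three}, every real first order elliptic symbol in three variables is homotopic to a Clifford symbol. This fails in four variables, as one sees from the familiar Chern numbers of a spin in a magnetic field \cite{Simon}.

\begin{proposition}
For every $l\ge2$, the space $\Ell_\bR(4,1,4l)$ has a component which contains no Clifford symbol.
\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Hermitian operators by which the Pauli matrices act, as derivations, on $\operatorname{Sym}^{2l-1}\bC^2$. For a unit vector $x\in\bR^3$, the operator $\sigma(x)=\sum_ix_i\sigma_i$ has the simple eigenvalues $\pm1,\pm3,\dots,\pm(2l-1)$. Hence
\begin{align}
 S_l(\xi_0,x)=\xi_0+\sqrt{-1}\,\sigma(x)
\end{align}
is an element of $\Ell_\bC(4,1,2l)\subset\Ell_\bR(4,1,4l)$.

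Deform each eigenvalue of $\sigma(x)$ to its sign. The restriction of $S_l$ to $S^3$ then becomes the image under the Bott map \cite[Section 23]{Milnor} of the bundle of positive eigenspaces on $S^2$. Up to a common sign, the eigenline bundle with eigenvalue $\nu$ has Chern number $\nu$. So the class of $S_l$ in $\pi_3(\GL_\infty(\bC))\cong\bZ$ is
\begin{align}
 1+3+\dots+(2l-1)=l^2
\end{align}
times the generator $[S_1]$. The map to $\pi_3(\GL_\infty(\bR))\cong\bZ$ is an isomorphism.

By the classification of Clifford modules \cite{ABS}, a Clifford symbol of size $4l$ in four variables is, up to orthogonal changes of bases, a sum of $l$ copies of $S_1(\pm\xi_0,x)$. Its class is therefore $e[S_1]$ with $|e|\le l$. Since $l^2>l$, the component of $S_l$ contains no Clifford symbol.
\end{proof}

\end{document}
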